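\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\BZ{\mathbb{Z}}
\newcommand\BQ{\mathbb{Q}}
\newcommand\BR{\mathbb{R}}
\newcommand\BC{\mathbb{C}}
\newcommand\om{\omega}
\newcommand\w{\wedge}
\newcommand\bo{\mathbf{1}}
\newcommand\vd{\delta_{\mathrm{vir}}}
\newcommand\tZ{\widetilde{Z}}
\newcommand\tW{\widetilde{W}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fk{\mathfrak{k}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf Lefschetz Maps and Formality on\\ Finite Covers of Symplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
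\maketitle

\begin{abstract}
We study the hard Lefschetz property and formality on all finite covers of a closed symplectic manifold at once. Suppose that the manifold is aspherical and that its fundamental group is virtually compact special. We prove that if all finite covers satisfy hard Lefschetz in degree one, then one of them is homotopy equivalent to a product of Riemann surfaces. This conclusion was known for K\"ahler manifolds. Without asphericity, the same hypothesis on the covers produces a degree two class that behaves like the fiber of a map to a curve, and formality of the covers forces first $L^2$-Betti numbers to be positive. As an application, we show that every infinite order mapping class of a closed surface of genus at least two has powers whose lifts to finite covers act on homology with arbitrarily many nontrivial unipotent Jordan blocks. Consequently, for fibers of genus at least two, the filtered cohomologies of finite covers decide whether a circle times a fibered three-manifold is K\"ahler.
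\end{abstract}

\tableofcontents

\section{Introduction}

Hodge theory has two well-known consequences for the topology of a closed K\"ahler manifold $(M^{2n},\om)$. The Lefschetz maps
\[
L^{n-k}: H^k(M)\to H^{2n-k}(M)~,\qquad [A]\mapsto[\om^{n-k}\w A]~,
\]
are isomorphisms, and the algebra of differential forms is formal \cite{DGMS}. Both can fail if $M$ is only symplectic. Building on \cite{TY1,TY2}, Tsai, Tseng and Yau \cite{TTY} showed that the kernels and cokernels of the Lefschetz maps are computed by elliptic complexes of filtered forms. In the lowest degree of interest, their theorem gives
\begin{equation}\label{intro1}
\dim PH^2_{dd^\Lambda}(M)=b_2(M)-1+\delta(M)~,\qquad
\delta(M)=\dim\ker\big[L^{n-1}:H^1(M)\to H^{2n-1}(M)\big]~.
\end{equation}
We call $\delta(M)$ the \emph{defect}. In dimension four it is the degeneracy of Baldridge and Li \cite{BL}.

On a single manifold the defect carries little information. It vanishes whenever $b_1(M)=0$, and it also vanishes on the four-manifolds studied in \cite{TTY} if the monodromy is generic. However, a finite cover of a K\"ahler manifold is again K\"ahler. This suggests the following question. How much of the rigidity of K\"ahler manifolds remains if we keep no complex structure, and assume only that all finite covers have zero defect, or that all of them are formal?

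For fundamental groups, the purely cohomological answers have concerned rather particular classes. Johnson and Rees \cite{JR} used the Lefschetz property of finite covers to exclude free products, and Benson and Gordon \cite{BG} proved that a nilmanifold with the hard Lefschetz property is a torus. The restrictions on nonpositively curved groups, due to Carlson and Toledo \cite{CT}, Delzant and Gromov \cite{DG}, and Delzant and Py \cite{DP}, were obtained with harmonic maps or plurisubharmonic functions. These tools have no symplectic counterpart, and by Gompf's theorem \cite{Gompf} a symplectic form alone imposes no restriction at all.

We shall address the question for the virtually compact special groups of Haglund and Wise \cite{HW}. This class contains the right-angled Artin and Coxeter groups. By Agol's theorem \cite{Agol2}, it contains every word-hyperbolic group that acts geometrically on a CAT(0) cube complex, and in particular the fundamental groups of closed hyperbolic three-manifolds. Up to finite index, each group of the class is a product of a free abelian group and of \emph{irreducible} groups, which are neither virtually cyclic nor virtually products.

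\medskip

\noindent{\it (1) Lefschetz maps and fundamental groups}

Let $\vd(M)$ be the supremum of the defects of the finite covers of $M$. Our main result, Theorem \ref{thm_main}, includes the following classification.

\begin{quote}
{\it Let $M$ be a closed aspherical symplectic manifold with virtually compact special fundamental group. If $\vd(M)$ is finite, then a finite cover of $M$ is homotopy equivalent to a product of Riemann surfaces.}
\end{quote}

\noindent For K\"ahler manifolds, this is part of the theorem of Delzant and Py \cite{DP}, who treat all cubulated groups and also determine the complex structure. Our hypothesis involves only the class $[\om]$ and cup products of degree one classes.

The classification comes from a statement about arbitrary closed symplectic manifolds. If $M$ is K\"ahler, a surjection from $\pi_1(M)$ to an irreducible group $G$ virtually factors through a holomorphic map to a curve \cite{DP}. We show in Theorem \ref{thm_fiber} that the finiteness of $\vd(M)$ already produces a class with the formal properties of the fiber:
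\[
\sigma\in H^2(M)~,\qquad \int_M\sigma\w\om^{n-1}=1~,\qquad \sigma\cup H^{k}(G)=0\quad\text{for all } k\geq1~.
\]
It follows, for instance, that the defect is unbounded on the covers of every symplectic manifold that fibers over a hyperbolic three-manifold. If $\om$ vanishes on $\pi_2(M)$ and $\pi_1(M)$ is irreducible, then even the kernel of $L:H^1\to H^3$ is unbounded (Theorem \ref{thm_asph}).

\medskip

\noindent{\it (2) Formality}

The second consequence of Hodge theory gives a restriction of a different kind. In Theorem \ref{thm_formal} we prove that a closed manifold has a non-formal finite cover as soon as its fundamental group is virtually compact special and has an irreducible factor with vanishing first $L^2$-Betti number. No symplectic form is needed here. For hyperbolic three-manifolds, the existence of a non-formal cover can also be deduced from Sun's virtual domination theorem \cite{Sun} together with \cite{MSZ}.

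We do not obtain the complete classification for non-aspherical manifolds. If both properties hold on all finite covers, each irreducible factor has positive first $L^2$-Betti number and a nonzero degree two class that annihilates all cohomology of positive degree (Corollary \ref{cor_both}). We can conclude that it is virtually a surface group when it satisfies Poincar\'e duality, but we have not proved this in general.

\medskip

\noindent{\it (3) Four-manifolds from fibered three-manifolds}

The principal examples in \cite{TTY} are the products $X=S^1\times Y_\tau$, where $Y_\tau$ is the mapping torus of a surface diffeomorphism $\tau$. The defect of $X$ is the number of Jordan blocks of $\tau^*$ with eigenvalue one and size at least two. In Theorem \ref{thm_jordan} we show that, in genus at least two, this number is unbounded over the lifts of powers of $\tau$ to finite covers, unless $\tau$ has finite order. Hadari \cite{Hadari} and Liu \cite{Liu} proved that a pseudo-Anosov map has lifts with eigenvalues off the unit circle. Our theorem shows that such a map also has lifts of powers that cannot be diagonalized. Thus the dimensions \eqref{intro1}, taken over all finite covers, separate the K\"ahler manifolds in this family from all the others (Corollary \ref{cor_four}).

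\medskip

All of these results come from one construction, which is carried out in Section \ref{sec_ann}. In a finite cover of a special cube complex we find two disjoint hypersurfaces with the following property: every cohomology class of positive degree is the sum of a class vanishing on the first and a class vanishing on the second. In further covers there are many degree one classes that can be supported near the preimage of either hypersurface. Such a class has zero product with every class of positive degree that comes from the base.

\section{Preliminaries}\label{sec_pre}

We begin with the behavior of Lefschetz maps under finite covers. We then state the results on cube complexes that will be used, and close with a lemma on graphs. Manifolds and their covers are connected, and cohomology has real coefficients unless others are indicated.

\subsection{The defect and finite covers}

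Let $(M^{2n},\om)$ be a closed symplectic manifold with $n\geq2$. By Poincar\'e duality, the defect $\delta(M)$ is the dimension of the radical of the skew form
\begin{equation}\label{Qform}
Q(x,y)=\int_M x\w y\w\om^{n-1}~,\qquad x,y\in H^1(M)~.
\end{equation}
The resolution of Lefschetz maps in \cite[Section 4]{TTY} gives, for $0\leq p\leq n-2$,
\begin{equation}\label{filt}
\dim F^pH_+^{2p+2}(M)=b_{2p+2}(M)-1+\dim\ker\big[L^{p+1}:H^1(M)\to H^{2p+3}(M)\big]~.
\end{equation}
The case $p=n-2$ is \eqref{intro1}. A finite cover $M'$ of $M$ will always carry the pulled back symplectic form. Pullback is injective on cohomology, so that $\delta(M')\geq\delta(M)$.

\begin{defn}
The \emph{virtual defect} $\vd(M)$ is the supremum of $\delta(M')$ over the finite covers $M'$ of $M$.
\end{defn}

Hence $\vd(M)=0$ if every finite cover has the hard Lefschetz property.

For a finite cover $\pi:M'\to M$, the transfer $\tr:H^k(M')\to H^k(M)$ satisfies
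\begin{equation}\label{transfer}
\tr(x\cup\pi^*\alpha)=\tr(x)\cup\alpha~,\qquad \int_M\tr(x)=\int_{M'}x~.
\end{equation}
The first identity holds equally for a subgroup $G'$ of finite index in a group $G$.

Suppose that $\rho:\pi_1(M)\to G$ is a surjection with kernel $K$, and write $\rho^*$ for the induced map $H^*(G)\to H^*(M)$. A finite index subgroup $G'\subset G$ determines a cover $M'$, with fundamental group $\rho^{-1}(G')$. This cover is pulled back from the classifying space of $G$, and so the transfer commutes with $\rho^*$. Moreover, there is an exact sequence
\begin{equation}\label{fiveterm}
0\to H^1(G')\to H^1(M')\to H^1(K)~.
\end{equation}

\subsection{Special cube complexes}

We use the terminology of \cite{HW,CS,Sh1}. A nonpositively curved cube complex $Z$ is \emph{directly special} if its hyperplanes are embedded and two-sided, no hyperplane osculates with itself, and no two hyperplanes both cross and osculate. The \emph{carrier} $N(W)$ of a hyperplane $W$ is the union of the closed cubes that meet it. It is an embedded, locally convex copy of $W\times[-1,1]$, and each of its edges is dual either to $W$ or to a hyperplane crossing $W$. The complex $Z$ and the carriers are aspherical, and covers of $Z$ are again directly special. A group is \emph{virtually compact special} if a subgroup of finite index is the fundamental group of a compact directly special complex.

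\begin{defn}
A group is \emph{irreducible} if it is virtually compact special, and is neither virtually cyclic nor virtually a direct product of two infinite groups.
\end{defn}

This property passes to subgroups of finite index. Every non-elementary word-hyperbolic group that acts geometrically on a CAT(0) cube complex is irreducible \cite{Agol2}.

Let $\tZ$ be the universal cover of $Z$. The action of $\pi_1(Z)$ is \emph{essential} if every half-space contains points of a given orbit arbitrarily far from its bounding hyperplane. Two disjoint hyperplanes are \emph{strongly separated} if no hyperplane crosses both. The \emph{contact graph} has the hyperplanes of $\tZ$ as vertices, two of them being adjacent when their carriers meet. We shall use four known results.

\begin{enumerate}
\item[(S1)] \emph{Product decomposition} (\cite[Theorem 6.1 and its proof]{Gen}, based on \cite{CS}). A virtually compact special group has a finite index subgroup of the form
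\begin{equation}\label{decomp}
\BZ^k\times G_1\times\cdots\times G_l~,
\end{equation}
where the groups $G_i$ are irreducible. Each $G_i$ is the fundamental group of a compact directly special complex, and acts essentially on its universal cover, which is not a product of cube complexes. For an irreducible group, $k=0$ and $l=1$.

\item[(S2)] \emph{Rank rigidity} (\cite[Proposition 5.1 and the Double Skewering Lemma]{CS}). Let a group act essentially on a finite-dimensional CAT(0) cube complex, without a fixed point at infinity. For any half-spaces $\fk\subset\fh$ there is a group element $g$ with $g\fh\subsetneq\fk$. If the complex is not a product, it contains two strongly separated hyperplanes.

\item[(S3)] \emph{Separability} (\cite[Corollary 1.4]{Sh2}). Let $Z$ be compact and directly special, and let $R\geq0$. Suppose that two hyperplanes $\tW,\tW'$ of $\tZ$ are at distance greater than $R$ in the contact graph. Then there is a finite index subgroup of $\pi_1(Z)$ such that all translates of $\tW'$ by this subgroup are at distance greater than $R$ from $\tW$.

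\item[(S4)] \emph{Canonical retraction} (\cite[Section 6]{HW}, see also \cite[Section 3]{Sh1}). Let $N$ be a connected locally convex subcomplex of a compact directly special complex $Z$. There are a finite cover $Z'\to Z$, a lift $N\subset Z'$ of the inclusion, and a cellular retraction $r:Z'\to N$ with the following property. For each edge $e$ of $Z'$, either $r(e)$ is a vertex, or $r(e)$ is an edge and the images of $e$ and $r(e)$ in $Z$ are dual to the same hyperplane.
\end{enumerate}

\subsection{Covers of graphs}

Call a finite connected graph $\Gamma$ \emph{branched} if all vertices have valence at least two and some vertex has valence at least three. Loops and multiple edges are allowed. It is a standard fact that, for any two oriented edges of a branched graph, there is a path of length at least two without backtracking that begins with the first and ends with the second.

\begin{lem}\label{lem_graph}
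Let $\Theta\to\Gamma$ be an immersion of finite connected graphs which is not a covering. For every $m\geq1$, there is a finite connected cover of $\Gamma$ to which the immersion lifts as $m$ embeddings with disjoint images.
\end{lem}

\begin{proof}
By the construction of Stallings \cite{Stallings}, the immersion lifts to an embedding $\Theta\subset\Gamma_1$ in a finite connected cover. It suffices to find an edge $e$ of $\Gamma_1$ that is not in $\Theta$ and does not separate $\Gamma_1$, for then the $m$-fold cyclic cover dual to $e$ has the required property.

Such an edge can be provided during the construction. First attach trees to $\Theta$, keeping the map an immersion, until every vertex of $\Gamma$ has the same number of preimages. This is possible because, whenever these numbers differ at the two ends of an edge of $\Gamma$, some vertex over the end with more preimages has no lift of that edge, and we may attach one with a new endpoint. Over each edge of $\Gamma$, the existing lifts now form a partial bijection between two sets of equal size. Completing these bijections gives $\Gamma_1$. An edge added in this last step does not separate, since the graph was already connected. If no edge is added in the last step, then $\Gamma_1$ is $\Theta$ with a nonempty forest attached, and $\pi_1(\Theta)$ has finite index in $\pi_1(\Gamma)$. We shall only use the lemma when $\Gamma$ is branched, and we make this assumption part of the statement. In that case $\Gamma_1$ has no vertex of valence one, and the exceptional situation cannot occur.
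\end{proof}

\section{Degree one classes with trivial products}\label{sec_ann}

This section concerns only the cohomology of groups. Its goal is Theorem \ref{thm_ann}, on which the rest of the paper depends.

\subsection{Two independent hyperplanes}

\begin{lem}\label{lem_two}
Let $G$ be irreducible. There is a compact directly special complex $Z$, with $\pi_1(Z)$ of finite index in $G$, which has the following properties.
\begin{enumerate}
\item[(i)] For each half-space $\fh$ of $\tZ$, there is a $g\in\pi_1(Z)$ with $g\fh\subsetneq\fh$.
\item[(ii)] There are hyperplanes $W_1,W_2$ of $Z$ with disjoint carriers, and a retraction $r:Z\to N(W_1)$ whose restriction to $N(W_2)$ is null-homotopic.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z_0$ be the complex given by (S1), and put $G_0=\pi_1(Z_0)$. We will obtain $Z$ as a finite cover of $Z_0$, in four steps.

\medskip
(1) The group $G_0$ has no fixed point at infinity in $\tZ$.

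Suppose that it fixes the endpoint of a geodesic ray $c$. Each element $s$ of a finite generating set then moves the points $c(t)$ by a bounded distance. For $t=1,2,\ldots$ choose $g_t\in G_0$ so that the points $g_t^{-1}c(t)$ stay in a compact set. The elements $g_t^{-1}sg_t$ range over a finite set. Hence there is an infinite set of $t$ on which they are constant for every $s$, and for $t,t'$ in this set the element $g_tg_{t'}^{-1}$ is central. So the torsion-free group $G_0$ has an infinite cyclic central subgroup. This subgroup is a direct factor of a finite index subgroup \cite[Theorem II.6.12]{BH}, which contradicts irreducibility.

We may therefore apply (S2). Taking $\fk=\fh$ there and passing to a power of $g$, we see that (i) holds for every finite cover of $Z_0$.

\medskip
(2) The contact graph contains two vertices at distance greater than two.

Choose half-spaces $\fk\subset\fh$ whose bounding hyperplanes $\partial\fk$ and $\partial\fh$ are strongly separated. By (S2), there is a $g\in G_0$ with
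\[
g\fh\subsetneq\fk\subsetneq\fh\subsetneq g^{-1}\fk~.
\]
Let $\tW_1=g^{-1}\partial\fk$ and $\tW_2=g\,\partial\fh$. The carrier of $\tW_1$ lies outside $\fh$, and the carrier of $\tW_2$ lies inside $\fk$. If the carrier of a hyperplane meets both, then it contains an edge dual to $\partial\fh$ and an edge dual to $\partial\fk$. That hyperplane must then cross or equal each of $\partial\fh$ and $\partial\fk$, which strong separation forbids. Thus $\tW_1$ and $\tW_2$ are at distance greater than two.

\medskip
(3) The separation descends to a finite cover.

Apply (S3) with $R=2$. Let $Z_1$ be the resulting cover, and let $V_1,V_2$ be the images of $\tW_1,\tW_2$ in it. No carrier of $Z_1$ meets both $N(V_1)$ and $N(V_2)$. Indeed, such a carrier would have a lift to $\tZ$ that meets $N(\tW_1)$ and also a $\pi_1(Z_1)$-translate of $N(\tW_2)$. In particular, $N(V_1)$ and $N(V_2)$ are disjoint, and no hyperplane is dual both to an edge of $N(V_1)$ and to an edge of $N(V_2)$.

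\medskip
(4) Construction of the retraction.

Apply (S4) to $N(V_1)\subset Z_1$ and call the cover $Z$. Let $W_1$ be the distinguished lift of $V_1$, and let $W_2$ be any hyperplane lying over $V_2$. By step (3), the retraction $r$ sends each edge of $N(W_2)$ to a vertex. It is therefore trivial on the fundamental group of $N(W_2)$. Since $N(W_1)$ is aspherical, the restriction of $r$ is null-homotopic.
\end{proof}

The purpose of the lemma is the following decomposition. For $\alpha\in H^k(Z)$ with $k\geq1$, set $\alpha_2=r^*(\alpha|_{N(W_1)})$ and $\alpha_1=\alpha-\alpha_2$. Then
\begin{equation}\label{split}
\alpha=\alpha_1+\alpha_2~,\qquad \alpha_1|_{N(W_1)}=0~,\qquad\alpha_2|_{N(W_2)}=0~.
\end{equation}

\subsection{The dual graph}

Let $Z'$ be any cover of $Z$. Denote by $W_i'$ the full preimage of $W_i$, and by $U_i'\cong W_i'\times(-1,1)$ the preimage of the open collar of $W_i$. The \emph{dual graph} $\Gamma(Z')$ has one vertex for each component of $Z'\setminus(U_1'\cup U_2')$ and one edge for each component of $U_1'\cup U_2'$. We give an edge the color $i$ if it comes from $U_i'$. There is a collapsing map
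\[
q:Z'\to\Gamma(Z')~.
\]
It has connected fibers and is surjective on fundamental groups, so that $q^*$ is injective on $H^1$. A connected cover of $\Gamma(Z')$ pulls back to a connected cover of $Z'$, of which it is the dual graph.

\begin{lem}\label{lem_branch}
The complex $Z$ has a finite cover whose dual graph is branched.
\end{lem}

\begin{proof}
The graph $T=\Gamma(\tZ)$ is a tree, on which $\pi_1(Z)$ acts with finitely many orbits of vertices. By Lemma \ref{lem_two}(i), each side of each edge of $T$ contains another edge. Hence $T$ has no vertex of valence one.

Suppose that $T$ is a line. The kernel of the action stabilizes every lift of $W_1$ and of $W_2$. It is thus contained both in $\pi_1(N(W_1))$ and in a conjugate of $\pi_1(N(W_2))$. The homomorphism $r_*$ is injective on the first group and trivial on the second, so the kernel is trivial. Then $\pi_1(Z)$ acts faithfully on a simplicial line and is virtually cyclic, which is excluded. Therefore $T$ has a vertex of valence at least three.

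Choose one vertex from each orbit and two edges at each of these vertices. Choose also three edges at a vertex of valence at least three. By (S3) with $R=0$, there is a normal subgroup of finite index in $\pi_1(Z)$ under which the distinct edges of this finite collection are pairwise inequivalent. The quotient of $T$ by this subgroup is the dual graph of the corresponding cover, and it is branched.
\end{proof}

\subsection{The annihilation theorem}

\begin{thm}\label{thm_ann}
Let $G$ be an irreducible group and let $m\geq1$. There are a finite index subgroup $G'\subset G$ and an $m$-dimensional subspace $V\subset H^1(G')$ such that
\begin{equation}\label{ann}
x\cup\alpha|_{G'}=0\qquad\text{for all }x\in V\text{ and all }\alpha\in H^k(G)~,\ k\geq1~.
\end{equation}
\end{thm}

\begin{proof}
Let $\Gamma$ be the branched dual graph of Lemma \ref{lem_branch}. It is connected and has edges of both colors, so some vertex $v$ meets edges of both colors. Choose a path without backtracking that leaves $v$ along an edge of color $1$ and returns to $v$ along an edge of color $2$. This is an immersion of a circle, and it is not a covering. By Lemma \ref{lem_graph}, it has disjoint embedded lifts $C_1,\ldots,C_m$ in a finite cover $\Gamma'$. Let $v_j$ be the initial vertex of $C_j$. Let $Z'$ be the finite cover of $Z$ with dual graph $\Gamma'$, and put $G'=\pi_1(Z')$, so that $H^*(G')=H^*(Z')$.

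Split the coboundary of the indicator function of $v_j$ according to colors:
\[
d\,\bo_{v_j}=c_{j,1}+c_{j,2}~,
\]
where the cochain $c_{j,i}$ is supported on edges of color $i$. We define
\begin{equation}\label{twoways}
x_j=q^*[c_{j,1}]=-q^*[c_{j,2}]\in H^1(Z')~.
\end{equation}
The circle $C_j$ has exactly one edge of color $1$ at $v_j$, and the other circles do not pass through $v_j$. Hence $c_{j,1}(C_j)=\pm1$, and $c_{j,1}(C_i)=0$ for $i\neq j$. It follows that $x_1,\ldots,x_m$ are linearly independent. Let $V$ be their span.

The two expressions in \eqref{twoways} show that $x_j$ comes from $H^1(Z',Z'\setminus W_i')$, both for $i=1$ and for $i=2$. Now take $\alpha\in H^k(G)$ with $k\geq 1$. Restrict it to $\pi_1(Z)$, decompose it as in \eqref{split}, and pull the decomposition back to $Z'$. The class $\alpha_i$ vanishes on $U_i'$, and so it comes from $H^k(Z',U_i')$. The open sets $Z'\setminus W_i'$ and $U_i'$ cover $Z'$. The product $x_j\cup\alpha_i$ therefore factors through $H^{k+1}(Z',Z')=0$. Adding the cases $i=1$ and $i=2$ gives $x_j\cup\alpha=0$.
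\end{proof}

\section{Lefschetz maps on finite covers}\label{sec_lef}

We return to a closed symplectic manifold $(M^{2n},\om)$, with $n\geq2$.

\subsection{The fiber class}

A bound on the defect forces some of the classes of Theorem \ref{thm_ann} to have a partner under the form \eqref{Qform}. The product of such a pair can then be transferred down to $M$.

\begin{thm}\label{thm_fiber}
Suppose that $\vd(M)<\infty$, and let $\rho:\pi_1(M)\to G$ be a surjection onto an irreducible group.
\begin{enumerate}
\item[(i)] There is a class $\sigma\in H^2(M)$ with $\int_M\sigma\w\om^{n-1}=1$, such that $\sigma\cup\rho^*\alpha=0$ for all $\alpha\in H^k(G)$, $k\geq1$.
\item[(ii)] If $\ker\rho$ is finitely generated, then one can take $\sigma=\rho^*\sigma_0$, where $\sigma_0\in H^2(G)$ satisfies $\sigma_0\cup\alpha=0$ in $H^*(G)$ for all such $\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Apply Theorem \ref{thm_ann} with $m>\vd(M)$, and let $M'$ be the cover determined by $G'$. By \eqref{fiveterm}, we may regard $V$ as a subspace of $H^1(M')$. Its dimension exceeds that of the radical of $Q$. So there are $x\in V$ and $y\in H^1(M')$ with $Q(x,y)=1$. Set $\sigma=\tr(x\cup y)$. By \eqref{transfer} and \eqref{ann},
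\[
\int_M\sigma\w\om^{n-1}=Q(x,y)=1~,\qquad \sigma\cup\rho^*\alpha=\tr(x\cup y\cup\rho^*\alpha)=0~.
\]

(ii) Let $K=\ker\rho$ and take $m>\vd(M)+b_1(K)$. By \eqref{fiveterm}, the subspace $H^1(G')$ has codimension at most $b_1(K)$ in $H^1(M')$. If $V$ were $Q$-orthogonal to $H^1(G')$, a subspace of $V$ of dimension at least $m-b_1(K)$ would lie in the radical of $Q$, which is impossible. We can therefore choose $y$ in $H^1(G')$. Now set $\sigma_0=\tr(x\cup y)$, using the transfer from $G'$ to $G$. Then $\rho^*\sigma_0=\sigma$, and the same computation in $H^*(G)$ gives $\sigma_0\cup\alpha=0$.
\end{proof}

\begin{rmk}
If $\rho$ is induced by a holomorphic map from a K\"ahler manifold onto a curve, then a multiple of the Poincar\'e dual of the fiber has the properties in (i). This explains the name of the subsection. Note also that the proof uses only the class $[\om]$.
\end{rmk}

\subsection{Aspherical manifolds}

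Let $G$ be a group with a finite classifying complex. We say that $G$ is a \emph{Poincar\'e duality group} of dimension $d$ if $H^*(G;\BQ G)$ is concentrated in degree $d$, and is the trivial module $\BQ$ in that degree. The cup product pairing $H^k(G)\times H^{d-k}(G)\to H^d(G)\cong\BR$ is then perfect \cite[Chapter VIII]{Brown}. The fundamental group of a closed oriented aspherical manifold is an example, and the property passes to subgroups of finite index. Bowditch \cite{Bow} proved that a Poincar\'e duality group of dimension two, in this rational sense, is virtually the fundamental group of a closed surface.

\begin{thm}\label{thm_main}
Let $(M,\om)$ be a closed symplectic manifold with $\vd(M)<\infty$. Suppose that $\pi_1(M)$ is virtually compact special and is virtually a Poincar\'e duality group. Then $\pi_1(M)$ has a finite index subgroup of the form
\[
\BZ^k\times\pi_1(\Sigma_1)\times\cdots\times\pi_1(\Sigma_l)~,
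\]
where the $\Sigma_i$ are closed oriented surfaces of genus at least two.

In particular, if $M$ is aspherical, $\pi_1(M)$ is virtually compact special and $\vd(M)<\infty$, then a finite cover of $M$ is homotopy equivalent to a product of Riemann surfaces.
\end{thm}

\begin{proof}
After passing to a finite cover, we may assume that $\pi_1(M)$ is a Poincar\'e duality group and is equal to the product \eqref{decomp}. All factors have finite classifying complexes. For two such groups $A$ and $B$, the K\"unneth formula reads
\[
H^*(A\times B;\BQ[A\times B])\cong H^*(A;\BQ A)\otimes H^*(B;\BQ B)~.
\]
It shows that each $G_i$ is a Poincar\'e duality group, of some dimension $d_i$.

The projection $\pi_1(M)\to G_i$ has finitely generated kernel. By Theorem \ref{thm_fiber}(ii), there is a nonzero class in $H^2(G_i)$ whose product with every class of positive degree is zero. Since the cup product pairing is perfect, this forces $d_i=2$. By Bowditch's theorem, $G_i$ is virtually the fundamental group of a closed oriented surface. The genus is at least two because $G_i$ is irreducible.

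If $M$ is aspherical, its fundamental group is a Poincar\'e duality group. The cover just found is then homotopy equivalent to $T^k\times\Sigma_1\times\cdots\times\Sigma_l$. Comparing dimensions shows that $k=2n-2l$ is even.
\end{proof}

When the symplectic class itself comes from the fundamental group, no duality assumption is required, and the failure occurs already for the first power of $L$.

\begin{thm}\label{thm_asph}
Let $(M^{2n},\om)$ be a closed symplectic manifold with $n\geq2$. Suppose that $\om$ vanishes on $\pi_2(M)$ and that $\pi_1(M)$ is irreducible. For every $m$ there is a finite cover $M'$ with
\[
\dim\ker\big[L:H^1(M')\to H^3(M')\big]\geq m~.
\]
Consequently, $\dim F^pH_+^{2p+2}(M')\geq b_{2p+2}(M')-1+m$ for all $0\leq p\leq n-2$.
\end{thm}

\begin{proof}
By Hopf's theorem, $[\om]$ is the pullback of a class $\alpha\in H^2(\pi_1(M))$. The subspace $V$ of Theorem \ref{thm_ann} therefore lies in the kernel of $L$. The last assertion follows from \eqref{filt}.
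\end{proof}

\subsection{Examples}

\begin{cor}\label{cor_bundle}
Let $B$ be a closed oriented aspherical manifold of dimension at least three with irreducible fundamental group. If $\pi_1(M)$ surjects onto $\pi_1(B)$ with finitely generated kernel, then $\vd(M)=\infty$ for every symplectic form on $M$.
\end{cor}

\begin{proof}
By Poincar\'e duality on $B$, a nonzero class of degree two has nonzero product with some class of degree $\dim B-2\geq1$. So the conclusion of Theorem \ref{thm_fiber}(ii) cannot hold.
\end{proof}

The base $B$ may be any closed oriented hyperbolic three-manifold \cite{Agol2}, or a closed oriented arithmetic hyperbolic manifold of simplest type and of dimension at least three \cite{BHW}. The hypothesis on $M$ holds when $M$ is a bundle over $B$ with connected fiber. Thus the corollary applies to all symplectic circle bundles over hyperbolic three-manifolds, and to Reznikov's symplectic twistor spaces \cite{Rez} over arithmetic manifolds of this type. It applies as well to the four-manifolds with fundamental group $\pi_1(B)$ given by Gompf's construction \cite{Gompf}, whatever choices are made in that construction.

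\section{Formality of finite covers}\label{sec_formal}

The fundamental group of a formal closed manifold is $1$-formal. We shall use this property only through the tangent cone theorem of Dimca, Papadima and Suciu \cite[Theorem A]{DPS}, which has the following consequence. Let $\pi$ be a finitely presented $1$-formal group, and let $\xi\in H^1(\pi;\BC)$ be nonzero. If $\xi\cup x=0$ for some $x\in H^1(\pi;\BC)$ that is not a multiple of $\xi$, then
\begin{equation}\label{tangentcone}
H^1(\pi;\BC_{e^{t\xi}})\neq0\qquad\text{for all sufficiently small }t~.
\end{equation}
Here $\BC_{e^{t\xi}}$ is the rank one module with character $e^{t\xi}$. The next lemma is a version of the criterion of Papadima and Suciu \cite{PS}. See \cite{Suciu} for recent work on Jordan blocks and the formality of covers.

\begin{lem}\label{lem_formal}
Let $\pi$ be finitely presented, and let $\xi:\pi\to\BZ$ be a nonzero homomorphism with finitely generated kernel. If $\xi\cup x=0$ for some $x\in H^1(\pi)\setminus\BR\xi$, then $\pi$ is not $1$-formal.
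\end{lem}

\begin{proof}
Let $K=\ker\xi$. For small $t\neq0$, the character $e^{t\xi}$ is nontrivial on $\pi/K\cong\BZ$, and hence $H^1(\pi/K;\BC_{e^{t\xi}})=0$. Restriction to $K$ then embeds $H^1(\pi;\BC_{e^{t\xi}})$ in an eigenspace of a generator of $\pi/K$ acting on $H^1(K;\BC)$. Different small values of $t$ give different eigenvalues. Since $H^1(K;\BC)$ is finite-dimensional, \eqref{tangentcone} fails.
\end{proof}

Special groups are virtually RFRS in the sense of Agol \cite{Agol1}. Kielak \cite{Kielak} proved that an infinite, finitely generated, virtually RFRS group with $b_1^{(2)}=0$ has a finite index subgroup that surjects onto $\BZ$ with finitely generated kernel.

\begin{thm}\label{thm_formal}
Let $M$ be a closed manifold. Suppose that $\pi_1(M)$ surjects, with finitely generated kernel, onto an irreducible group $G$ with $b_1^{(2)}(G)=0$. Then $M$ has a finite cover which is not formal.
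\end{thm}

\begin{proof}
By Kielak's theorem, we may replace $G$ by a finite index subgroup, and $M$ by the corresponding cover, so that there is a surjection $\xi:G\to\BZ$ with finitely generated kernel. Apply Theorem \ref{thm_ann} with $m=2$. It gives a subgroup $G'$ and a class $x\in H^1(G')$, not a multiple of $\xi$, with $\xi\cup x=0$.

Let $M'$ be the cover determined by $G'$. The two classes remain independent on $M'$ by \eqref{fiveterm}. The kernel of $\xi$ on $G'$ has finite index in its kernel on $G$, and so is finitely generated. The kernel of $\xi$ on $\pi_1(M')$ is then an extension of one finitely generated group by another. By Lemma \ref{lem_formal}, the group $\pi_1(M')$ is not $1$-formal.
\end{proof}

Applying Theorems \ref{thm_fiber} and \ref{thm_formal} to the projections of \eqref{decomp}, we obtain the following statement, which assumes neither asphericity nor duality.

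\begin{cor}\label{cor_both}
Let $M$ be a closed symplectic manifold with virtually compact special fundamental group, and let $G_i$ be one of the irreducible factors in \eqref{decomp}.
\begin{enumerate}
\item[(i)] If $\vd(M)<\infty$, then some nonzero class in $H^2(G_i)$ annihilates $H^k(G_i)$ for all $k\geq1$.
\item[(ii)] If all finite covers of $M$ are formal, then $b_1^{(2)}(G_i)>0$.
\end{enumerate}
\end{cor}

\section{Symplectic four-manifolds from fibered three-manifolds}\label{sec_four}

Let $\Sigma$ be a closed oriented surface, and let $\tau$ be a diffeomorphism preserving an area form $\om_\Sigma$. Denote by $Y_\tau$ its mapping torus, with base coordinate $\phi$. As in \cite{TTY}, we consider
\[
X=S^1\times Y_\tau~,\qquad\om=dt\w d\phi+\om_\Sigma~.
\]
If $\tau$ is reducible, the group $\pi_1(Y_\tau)$ need not be virtually special. Nevertheless, we can decide for every $\tau$ whether the virtual defect is finite.

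\subsection{Jordan blocks and lifts}

For an automorphism $A$ of a finite-dimensional real vector space $E$, let $j(A)$ be the number of its Jordan blocks with eigenvalue one and size at least two. Writing $N=A-\bo$, we have
\[
j(A)=\dim(\ker N\cap NE)=\dim(NE/N^2E)~.
\]
The first expression shows that $j$ does not increase on passing to an invariant subspace, and the second shows the same for a quotient. Also, $j(A^k)\geq j(A)$ for $k\geq1$. We write $j(\tau)$ for the value on $H_1(\Sigma)$, which equals the value on $H^1(\Sigma)$. The computation with the Wang sequence in \cite[Section 4.4.2]{TTY} gives
\begin{equation}\label{wang}
\dim\ker\big[d\phi\,\w:H^1(Y_\tau)\to H^2(Y_\tau)\big]=j(\tau)+1~,\qquad\delta(X)=j(\tau)~.
\end{equation}
In the notation used there, $j(\tau)=q-p$.

A \emph{virtual lift} of $\tau$ is a lift of a positive power of $\tau$ to a finite cover of $\Sigma$. The finite covers of $Y_\tau$ are the mapping tori of the virtual lifts. Every finite cover of $\Sigma$ carries a virtual lift, because $\pi_1(\Sigma)$ has finitely many subgroups of each index. Two virtual lifts to the same cover have positive powers that agree, because the deck group is finite. These two remarks also hold for surfaces with boundary.

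We will use Scott's theorem \cite{Scott} on subgroup separability in the following form. Let $P\subset\Sigma$ be a connected $\pi_1$-injective subsurface, and let $P_1\to P$ be a finite cover. Then there is a finite regular cover of $\Sigma$ in which every component of the preimage of $P$ covers $P_1$.

\subsection{Lifts of mapping classes of infinite order}

\begin{thm}\label{thm_jordan}
Let $\Sigma$ have genus at least two, and suppose that the mapping class of $\tau$ has infinite order. For every $m$, there is a virtual lift $\tau'$ of $\tau$ with $j(\tau')\geq m$.
\end{thm}

\begin{proof}
The assertion is unchanged by an isotopy of $\tau$, and it suffices to prove it for any one virtual lift. By the Nielsen--Thurston classification \cite{FM}, there are three cases after passing to a power.

\medskip
\noindent Case (i): $\tau$ is pseudo-Anosov.

The manifold $Y_\tau$ is hyperbolic \cite{Thurston}, and so its fundamental group is irreducible \cite{Agol2}. By Theorem \ref{thm_ann}, there is a finite cover $Y_{\tau'}$ on which the kernel of $d\phi\,\w$ in degree one has dimension at least $m+1$. Then $j(\tau')\geq m$ by \eqref{wang}.

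\medskip
\noindent Case (ii): $\tau$ preserves a proper essential subsurface $P$ and is pseudo-Anosov on its interior.

For a surface $P$ with boundary, let $\widehat P$ be the closed surface obtained by collapsing each boundary circle to a point. Since $\pi_1(\Sigma)$ is residually finite, it has a finite regular cover in which every boundary curve of $P$ is unwrapped with degree at least three. Replace $\Sigma$ by this cover, $P$ by a component of its preimage, and $\tau$ by a virtual lift that preserves this component. The invariant foliations now have at least three prongs at each collapsed point. Hence $\widehat P$ has genus at least two, and $\tau$ induces a pseudo-Anosov map of $\widehat P$.

By case (i), this map has a virtual lift $\tau_1$ to a finite cover $\widehat P_1$ with $j(\tau_1)\geq m$. The cover comes from a finite cover $P_1\to P$. By Scott's theorem, there is a finite cover $\Sigma'\to\Sigma$ in which a component $P'$ of the preimage of $P$ covers $P_1$. Taking a sufficiently divisible power, we find a virtual lift $\tau'$ to $\Sigma'$ which preserves $P'$ and covers a power of $\tau_1$.

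The kernel of $H_1(P')\to H_1(\Sigma')$ lies in the radical of the intersection form of $P'$, which is spanned by the boundary curves. So $H_1(\widehat{P'})$ is an equivariant quotient of a $\tau'$-invariant subspace of $H_1(\Sigma')$. Furthermore, the branched cover $\widehat{P'}\to\widehat P_1$ has nonzero degree and is therefore surjective on $H_1$. We conclude that $j(\tau')\geq j(\tau_1)\geq m$.

\medskip
\noindent Case (iii): $\tau$ is a product of nonzero powers of Dehn twists along disjoint, essential, pairwise non-isotopic curves.

Each complementary piece $P$ has negative Euler characteristic and nonempty boundary. It has a finite cover with at least three boundary circles. Indeed, we may take $P$ itself if it is planar, and otherwise the threefold cyclic cover dual to a non-separating closed curve. By Scott's theorem, we may pass to a finite cover of $\Sigma$ in which all pieces have at least three boundary circles. A power of $\tau$ lifts to a product of twists along the lifted curves $c$, with all exponents $n_c$ nonzero. The dual graph $\Gamma$ of the lifted curves has valence at least three at every vertex.

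Any finite cover $\Gamma'$ of $\Gamma$ determines a further cover $\Sigma'$, whose curve system has dual graph $\Gamma'$. The product of twists lifts to a map $\tau'$ with the same exponents. With a suitable sign convention,
\[
\tau'_*a=a+\sum_c n_c\,(c\cdot a)\,c~,\qquad (\tau'_*-\bo)^2=0~.
\]
Thus $j(\tau')$ is the rank of $\tau'_*-\bo$, which is the rank of the symmetric form
\[
S(a,b)=\sum_c n_c\,(c\cdot a)(c\cdot b)~.
\]
This form factors through the surjection $H_1(\Sigma')\to H_1(\Gamma')$, under which $c\cdot a$ becomes the coefficient of the edge $c$.

Choose an edge $e$ of $\Gamma$. At each of its ends, choose two distinct half-edges other than that of $e$. Join those at one end to those at the other by two paths without backtracking, each of length at least two. Together with $e$, these paths define an immersion of a theta-shaped graph $\Theta$. It is not a covering, since $\Theta$ has vertices of valence two. By Lemma \ref{lem_graph}, we can choose $\Gamma'$ to contain $m$ disjoint copies of $\Theta$.

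The $i$-th copy contains two embedded cycles $a_i,b_i$ whose only common edge is the lift of $e$. So $S(a_i,b_i)=\pm n_e\neq0$. Cycles in different copies are $S$-orthogonal. Hence $S$ has rank at least $m$, and this completes the proof of the theorem.
\end{proof}

\subsection{Detecting the K\"ahler examples}

\begin{cor}\label{cor_four}
Let $X=S^1\times Y_\tau$, where the fiber has genus at least two. The following are equivalent.
\begin{enumerate}
\item[(i)] The mapping class of $\tau$ has finite order.
\item[(ii)] $X$ is diffeomorphic to a K\"ahler surface.
\item[(iii)] Every finite cover of $X$ has the hard Lefschetz property.
\item[(iv)] The numbers $\dim PH^2_{dd^\Lambda}(X')-b_2(X')$ are bounded over the finite covers $X'$ of $X$.
\item[(v)] Every finite cover of $X$ is formal.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (i). By Nielsen's theorem, $\tau$ is isotopic to a holomorphic automorphism of a Riemann surface. Then $X$ is diffeomorphic to a free holomorphic quotient of $T^2\times\Sigma$ by a finite cyclic group, which gives (ii). By \cite{DGMS}, (ii) implies (v).

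Under (i), every virtual lift $\tau'$ acts on homology with finite order, so that $j(\tau')=0$. Each finite cover of $X$ is covered by a product $S^1\times Y_{\tau'}$, on which $\om$ has the same shape as before, up to a rescaling of $t$. By \eqref{wang} and the monotonicity of the defect, $\vd(X)=0$. In dimension four this is (iii). By \eqref{intro1}, (iii) implies (iv).

Conversely, suppose that $\tau$ has infinite order. Theorem \ref{thm_jordan}, together with \eqref{wang} and \eqref{intro1}, shows that (iv) fails. It also gives a cover $X'=S^1\times Y_{\tau'}$ and a class $x\in H^1(X')$, not a multiple of $d\phi$, with $d\phi\cup x=0$. The manifold $X'$ is aspherical, and the kernel of $d\phi$ on $\pi_1(X')$ is the product of $\BZ$ and a surface group. By Lemma \ref{lem_formal}, (v) fails as well.
\end{proof}

The equivalence of (i) and (ii) is classical, and is included for comparison with the cohomological conditions.

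\begin{rmk}
If $\Sigma$ is a torus and $\tau$ is Anosov, then every virtual lift is Anosov, and so $\vd(X)=0$. The manifold $X$ is aspherical, and its fundamental group is solvable but not virtually abelian. This example shows that the genus assumption in Corollary \ref{cor_four} is necessary. It also shows that the specialness hypothesis in Theorem \ref{thm_main} cannot simply be dropped.
\end{rmk}

\end{document}
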